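\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{mechanism}{Mechanism}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\gft}{\texttt{LGFT}}
\newcommand{\fb}{\texttt{FB}}
\newcommand{\vol}{\texttt{Vol}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{The Limits of Two-sided Market Design with Autobidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An autobidder maximizes value subject to a return-on-spend (RoS) constraint. Cai, Liaw, Mehta, Tan and Zhao recently showed that such agents escape the Myerson--Satterthwaite theorem: the first-best \emph{liquid gains from trade} (LGFT) are attainable if the designer knows every agent's target and value distribution. We ask what is attainable when this information is private.

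We first prove that no constant fraction of the first best survives. This holds in every Bayes--Nash equilibrium of every mechanism, even with one buyer, public costs, a known prior and unlimited subsidies. When the buyer's values in $T$ rounds are private, the optimal guarantee is exactly $1/T$. When her value distribution is public and $K$ of her possible targets permit profitable trade, it is exactly $1/K$. For quasi-linear agents with independent types, in contrast, half of the first best is always attainable.

We then give two mechanisms with matching lower bounds. In a matching market whose efficient trades have average margin at least $\rho$, a random commission obtains an $\Omega(1/\log(1/\rho))$ fraction of the first best in every equilibrium in which sellers do not overask. It uses nothing about the prior except $\rho$, and no mechanism has a better order of guarantee. In multi-round bilateral trade between value maximizers who cannot randomize their reports, a prior-free, truthful and budget-balanced mechanism obtains one half of the first best, which is optimal.
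\end{abstract}

\section{Introduction}

Many advertisers delegate bidding to an algorithm. They name a target ratio of value to spend, and the algorithm buys as much value as it can while meeting that ratio over the whole campaign. Such an agent has no use for leftover surplus. Whatever she saves on one purchase she spends on others, including purchases that cost more than they are worth.

In a two-sided market this can help the designer. The classical obstacle there is the budget: with quasi-linear agents, efficient trade requires a subsidy~\cite{MS83}. Cai, Liaw, Mehta, Tan and Zhao~\cite{CLMTZ} observed that a value maximizer can be charged her entire expected value. This gave them a truthful, budget-balanced, first-best mechanism for matching markets. They also showed that prior-free mechanisms that are truthful for utility maximizers can lose all the gains from trade, and they left open whether other prior-free mechanisms do better.

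\paragraph{Towards Private Campaigns.}
The first-best mechanism of~\cite{CLMTZ} scales each buyer's payments so that her RoS constraint binds exactly at the efficient allocation. The scale is computed from her target and her value distribution. The designer therefore knows in advance how much surplus each campaign generates. Once the target or the campaign's values are private, that amount must be elicited. For quasi-linear agents, private information is now known to cost at most a factor of two, even when it is multidimensional~\cite{BCWWX}. This leads to our question:
\begin{equation}
\emph{How much of the first-best gains from trade can be obtained when campaigns are private?}\tag{*}
\end{equation}

\subsection{Our Results}

Table~\ref{tab:results} summarizes the answer. Our main result is that with private campaigns, autobidders are much harder to serve than utility maximizers.

\begin{theorem*}[Informal]
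Consider one value-maximizing buyer and a seller with public costs. Allow any mechanism, any equilibrium and any subsidy. If the buyer's values in $T$ rounds are private, the best possible guarantee is exactly $1/T$ of the first-best LGFT. If there is one round and $K$ of her possible targets permit profitable trade, it is exactly $1/K$.
\end{theorem*}

In the worst case, then, the designer can do no better than close all rounds but one, or guess the target. A quasi-linear buyer in the same markets trades efficiently when goods are offered at cost. The second statement is set in the Bayesian model of~\cite{CLMTZ}, changed only by making the target private. As in that model, an agent may randomize her reports and her constraint holds in expectation.

These bounds answer the open question of~\cite{CLMTZ} negatively for Bayes--Nash equilibria. They also answer it negatively for complete-information pure equilibria of per-round mechanisms, provided sellers report truthfully (Corollary~\ref{cor:pure}). They do not cover complete-information equilibria in which the sellers' bids depend on the buyers' values.

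\begin{table}[ht]
\centering
\caption{The optimal worst-case fraction of the first best.}\label{tab:results}
\smallskip\small
\begin{tabular}{|l|l|l|}
\hline
Agents and information & Market & Fraction\\
\hline
Utility maximizers, independent types & multidimensional & $1/2$ (\cite{BCWWX})\\
Value maximizers, public campaigns & matching & $1$ (\cite{CLMTZ})\\
\hline
Private values in $T$ rounds & one buyer, public costs & $1/T$ (Cor.~\ref{cor:main})\\
Private target, $K$ profitable targets & one buyer, public cost & $1/K$ (Thm.~\ref{thm:target})\\
Any private campaigns, margin at least $\rho$ & bipartite matching & $\Theta(1/\log\frac1\rho)$ (Thm.~\ref{thm:commission})\\
Private values and costs, deterministic reports & bilateral, $T$ rounds & $1/2$ (Thm.~\ref{thm:ladder})\\
\hline
\end{tabular}
\end{table}

We give two ways around the impossibility. The first uses the \emph{margin} $\rho$ of the market, which is the first-best LGFT divided by the value traded in the first best. A value maximizer can spend her own surplus but not the broker's, so a commission protects gains from trade. A commission with a random rate obtains a $1/(10\lceil\log_2(2/\rho)\rceil)$ fraction of the first best. This holds for any mix of value and utility maximizers, with arbitrarily correlated campaigns. Our lower bound shows that priors, subsidies and links between rounds improve this guarantee by at most a constant factor.

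The second way restricts agents to deterministic reports and links the rounds. In bilateral trade, we confine the total payment to a sparse random set that is announced in advance. The resulting mechanism is prior-free, truthful for both value maximizers, and obtains half of the first best for every $T$. Thus the $1/T$ bound needs the buyer to be able to mix between outcomes.

\subsection{Related Work}

\paragraph{Autobidding and Auction Design.}
The value-maximizer model and its price of anarchy (PoA) go back to~\cite{ABM19}. Balseiro et al.~\cite{Landscape} study revenue with private values or private targets. In~\cite{Futility} they characterize the revenue-optimal deterministic mechanism for one buyer when both are private.

Apart from~\cite{CLMTZ}, the closest work is that of Deng et al.~\cite{UserCosts} on auctions with public user costs, whose objective is also value minus cost. They show that VCG has no constant guarantee, even with the best global multiplier on costs. They also show that multipliers computed from the bidders' values restore a constant guarantee. Our instances share with theirs the use of geometrically spaced margins, and a commission plays the role of their global multiplier. Their lower bound concerns a one-parameter family of auctions, whereas ours covers all mechanisms. In particular, the value information that their positive results use cannot in general be elicited. Our analysis of commissions combines the value-plus-revenue argument for first-price auctions~\cite{LMP23,FPA} with revenue covering~\cite{HHT14}.

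\paragraph{Two-Sided Markets.}
For quasi-linear agents, Deng et al.~\cite{DMSW22} gave the first constant approximation to the first best in bilateral trade. The optimal constant is $1/2$ in bilateral trade~\cite{LQRW}, in matching markets~\cite{BLWZ,LQW}, and in multidimensional markets~\cite{BCWWX}. Segal-Halevi and Hassidim~\cite{SH17} prove a $1/M$ bound for truthful trade in $M$ goods at exogenously fixed prices. Our lower bounds place no restriction on prices.

\section{Preliminaries}

There are $T$ rounds. Each round has a bipartite graph of compatible buyers and sellers, and any matching in it may trade. Each agent has a private \emph{campaign}, which determines her target and the distribution of her per-round values or costs. She learns her campaign first and then her values or costs. The joint distribution of all this information is the \emph{prior}. Following~\cite{CLMTZ}, we divide each agent's values or costs by her target, and write $v_i^t,c_j^t\ge0$ for the results.

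Let $V_i$ and $P_i$ be buyer $i$'s expected total value and payment, conditional on her campaign. Let $C_j$ and $Q_j$ be seller $j$'s expected traded cost and revenue, conditional on his.
\begin{itemize}
\item A \emph{hybrid buyer} with parameter $\beta\in[0,1]$ maximizes $V_i-\beta P_i$ subject to the RoS constraint $V_i\ge P_i$. She is a \emph{value maximizer} if $\beta=0$ and a \emph{utility maximizer} if $\beta=1$.
\item A \emph{value-maximizing seller} maximizes $C_j$ subject to $Q_j\ge C_j$. A \emph{utility-maximizing seller} maximizes $Q_j-C_j$.
\end{itemize}
We call $V_i-P_i$ or $Q_j-C_j$ the agent's \emph{slack}. A strategy is \emph{feasible} if its slack is nonnegative.

The Bayesian model of~\cite{CLMTZ} has $T=1$ and one possible campaign per agent. We use two extensions. With a \emph{private value vector}, the campaign is the vector $(v^1,\dots,v^T)$ itself, as in the repeated model of~\cite{CLMTZ}. With a \emph{private target}, we have $T=1$, the campaign is the target, and the unnormalized value is drawn independently from a public distribution.

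\paragraph{Mechanisms and Equilibria.}
A mechanism is any game that ends with a possibly random matching in each round and with transfers of finite expectation. Unless stated otherwise, it may depend on the prior, link the rounds, make negative charges and run a deficit. Strategies may be randomized. In an \emph{equilibrium}, each campaign of each agent plays a feasible strategy that is optimal among her feasible strategies. Truthful reporting in a Bayesian incentive compatible mechanism is a special case.

A \emph{known-cost market} has one buyer and one seller. The seller's costs are public, and he has no information about the buyer beyond the prior. Once his strategy is fixed, the buyer faces a single-agent problem. In particular, any campaign can imitate another and obtain the same expected allocation and payment.

\paragraph{Efficiency Measures.}
$\gft$ is the expected sum of $v_i^t-c_j^t$ over executed trades, and $\fb$ is its maximum over all allocation rules. For $a\in[0,1]$, choose in each round a matching that maximizes the sum of $(1-a)v_i^t-c_j^t$ and has the fewest edges among the maximizers. Let $\vol(a)$ be the expected total value of the buyers in these matchings. We assume $\fb>0$ and $\vol(0)<\infty$. The \emph{margin} of the market is $\fb/\vol(0)\in(0,1]$.

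\section{Unbounded Loss of GFT for All Mechanisms}

\subsection{Private Value Vectors}

\begin{theorem}\label{thm:vector}
For all integers $T,L\ge1$ and $M\ge2$, there is a $T$-round known-cost market with the following properties. The buyer is a value maximizer with a private value vector, the margin is at least $2^{-L-2}$, and every equilibrium of every mechanism satisfies
\[
\frac{\gft}{\fb}\le\frac1T\Bigl(1+\frac{8}{M-1}\Bigr)+\frac{21}{L}.
\]
\end{theorem}

Each campaign in the construction has one of $T$ sizes and one of $L$ margins. To serve a large campaign, the mechanism must offer a large bundle at a price close to cost. A smaller campaign can then convert slack into value by requesting that bundle with small probability. She obtains the slack by imitating a campaign of her own size with a lower margin. So whenever one campaign realizes gains, campaigns of the same size and higher margin must receive more value. This cannot happen often, because a campaign with positive gains has bounded value.

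\begin{proof}
Let the cost in round $t$ be $c_t=M^{t-1}$, and put $\delta_\ell=2^{\ell-L-2}\le1/4$ for $\ell\in[L]$. Campaign $(t,\ell)$ has value $(1+\delta_\ell)c_t$ in round $t$ and $(1-\delta_\ell)c_s$ in every other round $s$. Its first-best gain is $\delta_\ell c_t$, and we give it probability proportional to $1/(\delta_\ell c_t)$. The margin is at least $\delta_1/(1+\delta_1)\ge2^{-L-2}$.

For a vector $x\in[0,1]^T$ of trade probabilities, define
\[
X(x)=\sum_sc_sx_s,\qquad H_t(x)=2c_tx_t-X(x).
\]
Campaign $(t,\ell)$ has value $X(x)+\delta_\ell H_t(x)$ for $x$, and the gains from trade are $\delta_\ell H_t(x)$. Note that $|H_t(x)|\le X(x)$ and $H_t(x)\le c_t$.

Fix an equilibrium. Let $x_{t\ell}$, $p_{t\ell}$ and $V_{t\ell}$ be the expected allocation, payment and value of campaign $(t,\ell)$. Put $X_{t\ell}=X(x_{t\ell})$ and $\gamma_{t\ell}=H_t(x_{t\ell})/c_t\le1$. By the choice of prior,
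\begin{equation}\label{eq:average}
\frac{\gft}{\fb}=\frac1{TL}\sum_{t,\ell}\gamma_{t\ell}.
\end{equation}
Call $(t,\ell)$ \emph{productive} if $\gamma_{t\ell}>0$. A productive campaign has $X_{t\ell}\le2c_t$, so
\begin{equation}\label{eq:cap}
0\le V_{t\ell}\le(1-\delta_\ell)X_{t\ell}+2\delta_\ell c_t\le2c_t.
\end{equation}
Let $Z_\ell$ be the largest $X_{t\ell}$ among productive campaigns with second index $\ell$, or $0$ if there are none. Call a productive campaign $(t,\ell)$ \emph{exposed} if $Z_\ell\ge8c_t$.

\paragraph{Case 1: productive campaigns that are not exposed.}
Fix $\ell$, and let $t_0$ be the least $t$ for which $(t,\ell)$ is productive and not exposed, if there is one. This campaign contributes at most $1$ to the sum in \eqref{eq:average}. A productive campaign $(t_0+d,\ell)$ contributes at most $Z_\ell/c_{t_0+d}<8M^{-d}$. Summing over $d\ge1$ and over $\ell$ gives at most $L(1+8/(M-1))$.

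\paragraph{Case 2: exposed campaigns.}
Fix $t$, and let $(t,k)$ and $(t,\ell)$ be exposed with $k<\ell$. We claim that
\begin{equation}\label{eq:step}
V_{t\ell}\ge V_{tk}+\gamma_{tk}c_t/10.
\end{equation}
Write $H=\gamma_{tk}c_t$, $Z=Z_\ell$ and $\omega=H/(5Z)\le1/40$. Consider two imitations available to $(t,\ell)$.
\begin{itemize}
\item Imitating $(t,k)$ gives her value $V_{tk}+(\delta_\ell-\delta_k)H$ for payment $p_{tk}\le V_{tk}$. Her slack is at least $\delta_\ell H/2$.
\item Imitating the campaign that attains $Z_\ell$ gives her value at least $(1-\delta_\ell)Z\ge3Z/4$. By that campaign's RoS constraint, the payment is at most $(1+\delta_\ell)Z$. Her slack is at least $-2\delta_\ell Z$.
\end{itemize}
Suppose she uses the second with probability $\omega$ and the first otherwise. Her slack is at least
\[
(1-\omega)\frac{\delta_\ell H}{2}-2\omega\delta_\ell Z=\delta_\ell H\Bigl(\frac{1-\omega}{2}-\frac25\Bigr)\ge0,
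\]
so the deviation is feasible. Since $V_{tk}\le2c_t\le Z/4$, her equilibrium value satisfies
\[
V_{t\ell}\ge(1-\omega)V_{tk}+\omega\frac{3Z}4\ge V_{tk}+\frac{\omega Z}{2}=V_{tk}+\frac H{10}.
\]
This proves \eqref{eq:step}.

Let $\ell_1<\dots<\ell_r$ be the indices for which $(t,\ell)$ is exposed. Summing \eqref{eq:step} over consecutive pairs and using \eqref{eq:cap} gives $\sum_{h<r}\gamma_{t\ell_h}\le20$. The last campaign adds at most $1$. Exposed campaigns therefore contribute at most $21T$ in total.

All remaining terms in \eqref{eq:average} are nonpositive, and the theorem follows.
\end{proof}

\begin{corollary}\label{cor:main}
Consider known-cost markets in which a value-maximizing buyer has a private value vector.
\begin{enumerate}
\item With $T$ rounds, the optimal worst-case fraction of $\fb$ is exactly $1/T$.
\item For $\rho\le1/8$, the optimal fraction over markets of margin at least $\rho$ is at most $30/(\lfloor\log_2(1/\rho)\rfloor-2)$.
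\item With $2^T-1$ rounds, all costs equal to $1$ and all values in $[3/4,5/4]$, the optimal fraction is at most $9/T$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the upper bound in (1), let $L,M\to\infty$. For the lower bound, open only the round with the largest expected first-best gain, and post its cost as the price. The buyer buys if her value exceeds the cost, and she cannot feasibly buy if it is lower.

For (2), take $M=2$ and $T=L=\lfloor\log_2(1/\rho)\rfloor-2$.

For (3), take $M=2$ and split round $t$ into $2^{t-1}$ identical rounds of cost $1$. The proof of Theorem~\ref{thm:vector} applies with $x_t$ the average trade probability in this block. Let $L\to\infty$.
\end{proof}

The impossibility does not require the buyer to be indifferent to money. Under budget balance it holds for every hybrid buyer other than the utility maximizer.

\begin{corollary}\label{cor:hybrid}
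Fix $\beta<1$ and $T\ge1$. Consider mechanisms that run no expected deficit and cover the seller's expected cost. With a hybrid buyer of parameter $\beta$, none guarantees more than $1/T$ of $\fb$ in $T$-round known-cost markets.
\end{corollary}

\begin{proof}
Multiply every $\delta_\ell$ in the construction by $(1-\beta)/(2TL)$. The budget assumptions give
\[
\sum_{t,\ell}\frac{p_{t\ell}-X_{t\ell}}{\delta_\ell c_t}\ge0.
\]
Each term is at most $1$ by RoS, so each is at least $1-TL$. Hence the slack of $(t,\ell)$ is at most $TL\delta_\ell c_t\le(1-\beta)c_t/8$. The objective $\Phi=(1-\beta)V+\beta(V-P)$ of a productive campaign thus lies in $[0,3(1-\beta)c_t]$.

The deviation in Case~2 remains feasible. Its first imitation has objective at least $\Phi_{tk}$. Its second has objective at least $(1-\beta-2\delta_\ell)Z\ge\frac34(1-\beta)Z$. Since $\Phi_{tk}\le\frac38(1-\beta)Z$, we get $\Phi_{t\ell}\ge\Phi_{tk}+\frac3{40}(1-\beta)H$. The ratio bound of Theorem~\ref{thm:vector} follows with $41$ in place of $21$. Let $L,M\to\infty$.
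\end{proof}

When rounds are cleared separately, the buyer can mix across rounds instead of randomizing. This gives a bound in the complete-information model of~\cite[Section 3]{CLMTZ}. It assumes neither budget balance nor truthfulness on the buyer's side.

\begin{corollary}\label{cor:pure}
Suppose that the allocation and payments in each round depend only on that round's bids. For every $\eps>0$, there is a complete-information instance with one value-maximizing buyer and one seller in which no pure equilibrium with truthful asks has $\gft\ge\eps\,\fb$.
\end{corollary}

\begin{proof}
Take $M=2$ and $T=L>30/\eps$, and repeat every round of the construction $N$ times. Each campaign defines a complete-information instance, and the asks are the same in all of them. Suppose each instance has a pure equilibrium with $\gft\ge\eps\,\fb$. Apply the proof of Theorem~\ref{thm:vector} to these equilibria, dividing all totals by $N$.

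Optimality was used only against a mixture of two bid vectors. Give every round its own mixing weight in $[0,1]$, and maximize value subject to nonnegative slack. This linear program has an optimal vertex with at most one fractional weight. Round that weight toward the bid with the larger slack. The result is a feasible pure deviation whose total value is below the mixture's by at most $5c_T/4$.

Thus \eqref{eq:step} holds up to an error of $5c_T/(4N)$. The average of the $\gamma_{t\ell}$ is then at most $30/L+o(1)$ as $N\to\infty$. This contradicts $\gamma_{t\ell}\ge\eps$ for all $t$ and $\ell$.
\end{proof}

\subsection{Private Targets}

We now consider a single round and a public value distribution. Call a target \emph{profitable} if the first-best gains conditional on that target are positive.

\begin{theorem}\label{thm:target}
For every $K\ge1$ and $\eps>0$, there is a one-round known-cost market with the following properties. The buyer is a value maximizer with $K+1$ possible targets, $K$ of them profitable, and every equilibrium of every mechanism has $\gft\le(1/K+\eps)\fb$.

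Conversely, in every such market with $K$ profitable targets, some posted price at least equal to the cost gives $\gft\ge\fb/K$.
\end{theorem}

The bound holds even if the buyer must commit to a reported target before seeing her value. As before, a campaign imitates one with a lower margin and spends the resulting slack. The mechanism might deter this by pairing an upfront subsidy with a high unit price, as in~\cite{Futility}. The unprofitable target rules this out, since she would spend the subsidy on inefficient trades.

\begin{proof}
Fix $K$ and let $\kappa>0$ be small. Constants in $O(\cdot)$ depend only on $K$. The cost is $1$. Set $\delta_0=0$ and
\[
\delta_j=\kappa^{3(K+1-j)},\quad d_j=(1+\kappa)\delta_j\quad(1\le j\le K),\qquad d_0=\kappa^3\delta_1.
\]
Then $\delta_0<d_0<\delta_1<d_1<\dots<\delta_K<d_K$ and $d_{j-1}\le2\kappa^3\delta_j$. For $0\le j,k\le K$, the targets are $\tau_j=2-\delta_j$ and the unnormalized values are $u_k=2-d_k$. All of these lie in $[1,2]$. Value $u_k$ has probability $q_k$, where $q_{k-1}=\kappa^2q_k$. Target $j$ has probability proportional to
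\[
w_0=\frac{20K}{\kappa q_0d_0},\qquad w_j=\frac{\tau_j}{\delta_jq_{j-1}}\quad(j\ge1).
\]
Suppose target $j$ has value $u_k$, trades with probability $x$ and pays $x+m$. The gains from trade are $(\delta_j-d_k)x/\tau_j$. In this proof we multiply her value and slack by $\tau_j$, so they are
\begin{equation}\label{eq:slack}
u_kx\qquad\text{and}\qquad(\delta_j-d_k)x-\tau_jm.
\end{equation}
Target $0$ is not profitable. For $j\ge1$, the first-best gains multiplied by $w_j$ equal $1+O(\kappa^2)$.

Fix an equilibrium. Let $(x_{jk},m_{jk})$ be the expected outcome of target $j$ at value $u_k$. Put $X_j=\sum_kq_kx_{jk}$, so her value is at most $2X_j$. Let $\gamma_j$ be $w_j$ times her expected gains from trade. It suffices to prove
\begin{equation}\label{eq:goal}
\sum_{j=0}^K\gamma_j\le1+O(\kappa^{1/4}).
\end{equation}
We may assume that this sum is nonnegative. Since $\gamma_0\le0$ and every $\gamma_j\le2$, every $\gamma_j$ is then at least $-2K$.

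\paragraph{Step 1: bounding quantities.}
We have $\gamma_0\le-w_0d_0X_0/2$, so $X_0\le\kappa q_0/5$. The equilibrium value of target $0$ is therefore less than $\kappa q_0/2$.

For $j\ge1$, put $a_j=x_{j,j-1}$ and $\xi_j=\kappa X_j/q_{j-1}$. The coefficient $\delta_j-d_k$ is at most $\delta_j$ for $k<j$ and at most $-\kappa\delta_j$ for $k\ge j$. Hence
\begin{equation}\label{eq:gamma}
\gamma_j\le\frac{(1+\kappa)\sum_{k<j}q_kx_{jk}-\kappa X_j}{q_{j-1}}\le a_j-\xi_j+O(\kappa).
\end{equation}
It follows that $\xi_j=O(1)$, that is,
\begin{equation}\label{eq:quantity}
X_j=O(q_{j-1}/\kappa)=O(\kappa q_j).
\end{equation}

\paragraph{Step 2: bounding unit prices.}
Fix $1\le i<K$ with $a_i\ge\sqrt\kappa$, and write $m^*=m_{i,i-1}$. We claim that for every $k$,
\begin{equation}\label{eq:unit}
m^*-m_{ik}\le O(\kappa^2\delta_{i+1}).
\end{equation}
Let target $0$ imitate target $i$. Target $i$ has nonnegative slack and pays at most $2X_i$, and $\tau_0-\tau_i=\delta_i$. So the imitation has slack at least $-2\delta_iX_i$.

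Now let her act, with probability $1/2$, as if her value were $u_k$ when it is $u_{i-1}$. By \eqref{eq:slack}, this changes her slack by at least $q_{i-1}(m^*-m_{ik}-d_{i-1})$. Her value is at least $q_{i-1}a_i/2\ge\kappa q_0/2$, which exceeds her equilibrium value. The strategy must therefore be infeasible, so
\[
m^*-m_{ik}<d_{i-1}+2\delta_iX_i/q_{i-1}=O(\delta_i/\kappa).
\]
This gives \eqref{eq:unit}, because $\delta_i=\kappa^3\delta_{i+1}$.

\paragraph{Step 3: imitation by the next target.}
Keep the same $i$, and let target $j=i+1$ imitate target $i$. This is feasible because $\tau_j<\tau_i$. We modify the imitation in two places.

At value $u_i$, she acts as if her value were $u_{i-1}$. By \eqref{eq:quantity}, $x_{ii}=O(\kappa)$. By \eqref{eq:unit}, her slack changes by
\[
q_i\bigl[(\delta_j-d_i)(a_i-x_{ii})-\tau_j(m^*-m_{ii})\bigr]\ge q_i\delta_j\bigl(a_i-O(\kappa)\bigr).
\]
At value $u_j$, she acts as if her value were $u_{i-1}$ with probability $\omega=\kappa(1-\kappa^{1/4})$. Since $\kappa\omega q_j=(1-\kappa^{1/4})q_i$, her slack changes by
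\[
\omega q_j\bigl[-\kappa\delta_j(a_i-x_{ij})-\tau_j(m^*-m_{ij})\bigr]\ge-(1-\kappa^{1/4})q_i\delta_j\bigl(a_i+O(\kappa)\bigr).
\]
The total change is at least $q_i\delta_j(\kappa^{3/4}-O(\kappa))>0$, so the deviation is feasible. Its value is at least $u_j\omega q_ja_i$, so $2X_j\ge u_j\omega q_ja_i$. This gives
\begin{equation}\label{eq:xi}
\xi_{i+1}\ge a_i-O(\kappa^{1/4}).
\end{equation}
Inequality \eqref{eq:xi} is trivial when $a_i<\sqrt\kappa$, so it holds for all $1\le i<K$. Substitute it into \eqref{eq:gamma} and use $\xi_1\ge0$ and $\gamma_0\le0$. The sum telescopes to at most $a_K+O(\kappa^{1/4})$, which proves \eqref{eq:goal}.

\paragraph{The converse.}
We use the single-bidder price of~\cite{UserCosts}. Pick the target that contributes most to $\fb$, let $v$ be her normalized value, and post the price $\pi=\E[v\mid v>c]$, where $c$ is the cost. For any target, a feasible strategy with normalized value $V$ trades with probability at most $V/\pi$. Its gains are therefore at least $(1-c/\pi)V\ge0$. For the chosen target, buying exactly when $v>c$ is feasible and meets this bound with equality. Her optimal strategy has at least as much value, so it obtains her first-best gains.
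\end{proof}

\section{GFT Price of Anarchy of Commissions}

The markets in the previous section have thin margins. We now show that this is necessary, and that a simple mechanism matches Corollary~\ref{cor:main}(2). In this section there may be many agents and the prior is arbitrary. Buyers are hybrid, with possibly different parameters. Sellers are value or utility maximizers.

\begin{mechanism}[Commission at rate $\alpha$]\label{mech:commission}
Agents submit their bids for all rounds simultaneously. In each round, given bids $b_i\ge0$ and asks $s_j\ge0$:
\begin{enumerate}
\item Choose a maximum-weight matching for the weights $(1-\alpha)b_i-s_j$, with fixed tie-breaking.
\item Charge each matched buyer her bid.
\item Pay each matched seller his threshold, the supremum of the asks at which he would be matched.
\end{enumerate}
\end{mechanism}

Raising a bid or lowering an ask favors all matchings containing that agent equally, so a matched agent stays matched. Each seller therefore faces a posted price. Replacing an ask above cost by the cost itself lowers neither his objective nor his slack. We adopt the convention of~\cite{CLMTZ} that utility-maximizing sellers are truthful and value-maximizing sellers do not ask above cost. Buyers' bids are unrestricted.

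\begin{theorem}\label{thm:commission}
For $0<\alpha\le1/4$, Mechanism~\ref{mech:commission} never runs a deficit, and every equilibrium under this convention satisfies
\begin{equation}\label{eq:fixed}
\gft\ge\frac{3\alpha}{7}\,\vol(2\alpha).
\end{equation}
Let $L=\lceil\log_2(2/\rho)\rceil$. If $\alpha$ is drawn uniformly from $\{2^{-2},\dots,2^{-L-1}\}$ and announced before the game is played, then every market of margin at least $\rho$ has $\E_\alpha[\gft]\ge\fb/(10L)$.
\end{theorem}

The proof uses one deterministic deviation per buyer, so it also covers complete-information pure equilibria. The idea is that each unit of a buyer's value is either kept as slack or spent, and the broker keeps an $\alpha$ share of what is spent. It therefore suffices to show that buyers obtain enough value.

\subsection{GFT Bounds and Proofs}

The first lemma is the threshold bound of~\cite[Section 5]{CLMTZ}, applied to discounted bids.

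\begin{lemma}\label{lem:profit}
In every round, sellers receive at most $1-\alpha$ times what buyers pay.
\end{lemma}

\begin{proof}
Suppose $j$ is matched to $i$ in a chosen matching of weight $w$. Deleting this edge leaves a matching of weight $w-(1-\alpha)b_i+s_j$. If $j$ asks $s>(1-\alpha)b_i$, every matching containing him has weight at most $w-s+s_j$, which is smaller. So his threshold is at most $(1-\alpha)b_i$.
\end{proof}

\begin{lemma}\label{lem:cover}
Fix a round, its values and costs, and reports with $s_j\le c_j$ for all $j$. Let $\mu$ be the chosen matching, and let $\mu^*$ be the matching that defines $\vol(a)$ for $1-a=(1-\alpha)^2$. Let $W$ be the set of buyers $i$ who would trade after unilaterally switching to the bid $(1-\alpha)v_i$. Then
\[
(1-\alpha)\sum_{i\in\mu^*}v_i\le(1-\alpha)\sum_{i\in W}v_i+\sum_{i\in\mu}b_i .
\]
\end{lemma}

\begin{proof}
We assign to each buyer $i$ in $\mu^*$ but not in $W$ a distinct buyer $i'$ in $\mu$ with $b_{i'}\ge(1-\alpha)v_i$. If $i$ is in $\mu$, monotonicity lets us take $i'=i$.

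Otherwise, $i$ is unmatched both before and after her switch, so $\mu$ still has maximum weight after it. Consider the maximal alternating path in $\mu\triangle\mu^*$ that starts at $i$.

Suppose the path ends at a seller $j$, who is then unmatched in $\mu$. Flipping it in $\mu^*$ removes $i$ and $j$ and keeps all other agents matched. Since $\mu^*$ is a maximizer with the fewest edges, $(1-a)v_i>c_j$. After the switch, flipping the path in $\mu$ would add weight $(1-\alpha)^2v_i-s_j>0$, a contradiction.

So the path ends at a buyer $i'$ who is in $\mu$ but not in $\mu^*$. Flipping it in $\mu$ replaces $i'$ by $i$. This cannot add weight, so $b_{i'}\ge(1-\alpha)v_i$. Different paths have different endpoints, and these lie outside $\mu^*$. Hence the assignment is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commission}]
Budget balance follows from Lemma~\ref{lem:profit}. Gains from trade equal the agents' total slack plus the broker's profit. Sellers have nonnegative slack, so
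\[
\gft\ge\E\sum_iG_i,\qquad\text{where }G_i=(V_i-P_i)+\alpha P_i\ge\alpha P_i.
\]
Let $V_i'$ be buyer $i$'s expected value, conditional on her campaign, if she bids $(1-\alpha)v_i^t$ in every round. This deviation is feasible. Its objective is $\lambda V_i'$, where $\lambda=1-\beta_i+\alpha\beta_i\ge\max\{\alpha,1-\beta_i\}$. Therefore
\[
\lambda G_i\ge\alpha\bigl[(V_i-P_i)+(1-\beta_i)P_i\bigr]=\alpha(V_i-\beta_iP_i)\ge\alpha\lambda V_i',
\]
and $G_i\ge\alpha V_i'$. Sum Lemma~\ref{lem:cover} over rounds and take expectations:
\begin{equation}\label{eq:covered}
\alpha(1-\alpha)\vol(a)\le\E\sum_i\bigl[(1-\alpha)\alpha V_i'+\alpha P_i\bigr]\le(2-\alpha)\gft.
\end{equation}

Let $F(z)$ be the expected total weight of the matchings that define $\vol(z)$. It is convex, and $-\vol(z)$ is a subgradient at $z$. Also $F(0)=\fb$ and $F(1)=0$. Hence $\vol$ is nonincreasing and $\fb=\int_0^1\vol(z)\,dz$. Since $a\le2\alpha$ and $(1-\alpha)/(2-\alpha)\ge3/7$, inequality \eqref{eq:covered} implies \eqref{eq:fixed}.

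Finally, $2^{-L}\vol(0)\le\fb/2$ when the margin is at least $\rho$. Thus
\[
\E_\alpha[\gft]\ge\frac{3}{14L}\sum_{k=1}^L2^{-k}\vol(2^{-k})\ge\frac3{14L}\int_{2^{-L}}^1\vol(z)\,dz\ge\frac{3\,\fb}{28L}\ge\frac{\fb}{10L}.\qedhere
\]
\end{proof}

\subsection{Existence of Equilibria}

Suppose the prior has finite support. Restrict reports to any finite set that contains all possible costs, all possible values, and $1-\alpha$ times each possible value. Compute thresholds within this set. The proof of Theorem~\ref{thm:commission} is unaffected.

\begin{theorem}\label{thm:existence}
This finite version of Mechanism~\ref{mech:commission} has an equilibrium that satisfies the convention on asks.
\end{theorem}

\begin{proof}
Restrict sellers to the convention. As noted above, they lose nothing by it. Treat each campaign as a player. Her strategy set is compact and convex. Her objective and slack are continuous in the profile and linear in her own strategy. Truthful reporting is always feasible, so her set of best responses is nonempty and convex. By Kakutani's theorem, it suffices to show that the best-response correspondence has a closed graph.

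Let $\sigma^n\to\sigma$ be profiles, with best responses $\pi^n\to\pi$. Then $\pi$ is feasible against $\sigma$. It is also at least as good against $\sigma$ as any strategy that is feasible against $\sigma^n$ for all large $n$. Let $\pi'$ be feasible against $\sigma$. We show that $\pi$ is at least as good as $\pi'$.

If some strategy $\pi^\circ$ has positive slack against $\sigma$, compare $\pi$ with $(1-\eta)\pi'+\eta\pi^\circ$ and let $\eta\to0$. So suppose no strategy has positive slack.

For a buyer, no bid below value can then win with positive probability. Since $\pi'$ is feasible, none of its bids above value wins with positive probability either. Replacing those bids by truthful ones preserves the objective and gives a strategy that is feasible against every profile.

For a seller, truthful asks have zero slack. Every additional trade made by $\pi'$ pays strictly less than cost, so such trades have probability zero. Truthful asks thus have the same objective as $\pi'$, and they are feasible against every profile.
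\end{proof}

\section{Half GFT Mechanism for Deterministic Reports}

The deviation in Theorem~\ref{thm:vector} mixes two outcomes. By Corollary~\ref{cor:pure}, a per-round mechanism cannot prevent this. We now show that a mechanism that links rounds can, provided reports are deterministic.

There is one buyer with private values $v\in\mathbb R_{\ge0}^T$ and one seller with private costs $c\in\mathbb R_{\ge0}^T$. Both are value maximizers. As in~\cite[Section 2]{CLMTZ}, a mechanism outputs trade probabilities and payments. It is \emph{vIC} if, for every report of the other agent, the truthful report is feasible and is optimal among feasible deterministic reports. We allow the designer to draw a vIC mechanism at random and announce it before reports are made.

\begin{mechanism}[Payment ladder]\label{mech:ladder}
Draw and announce a Poisson point process $\Lambda$ on $(0,\infty)$ with intensity $dQ/Q$. Given reports $b$ and $s$, let
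\[
f(Q)=\max\{b\cdot x: x\in[0,1]^T,\ s\cdot x\le Q\}.
\]
\begin{enumerate}
\item Let $Q$ be the largest element of $\Lambda\cup\{0\}$ with $f(Q)\ge Q$.
\item Trade according to a maximizer $x$ for $f(Q)$ with $s\cdot x=\min\{Q,s\cdot\mathbf1\}$.
\item The buyer pays $Q$ to the seller.
\end{enumerate}
\end{mechanism}

The function $f$ is nonnegative, nondecreasing, concave, continuous and bounded. So $f(Q)\ge Q$ holds exactly on an interval $[0,Q_0]$, and Step~1 is almost surely well defined. The maximizer in Step~2 exists because increasing $x$ never lowers $b\cdot x$. Rounding to a random multiplicative grid is an idea from consensus estimates in prior-free auctions~\cite{GH03}. Here its purpose is to leave slack that the agents cannot spend.

\begin{theorem}\label{thm:ladder}
Mechanism~\ref{mech:ladder} is almost surely vIC and strongly budget balanced. For every $v$ and $c$, it obtains at least half of the first-best LGFT in expectation. No distribution over vIC mechanisms guarantees a constant larger than $1/2$ for all $T$, even with a known prior, public costs and subsidies.
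\end{theorem}

\begin{proof}
\emph{Truthfulness.} Fix the other agent's report, and let $f$, $Q$ and $x$ correspond to the truthful report. Truthful reporting is feasible by construction. Suppose a feasible misreport yields $(x',Q')$.

For the buyer, $s\cdot x'\le Q'$ by the mechanism and $v\cdot x'\ge Q'$ by feasibility. So $f(Q')\ge Q'$, and hence $Q'\le Q$. Her value is $v\cdot x'\le f(Q')\le f(Q)=v\cdot x$.

For the seller, $b\cdot x'\ge Q'$ by the mechanism and $c\cdot x'\le Q'$ by feasibility. Again $Q'\le Q$. His traded cost is $c\cdot x'\le\min\{Q,c\cdot\mathbf1\}=c\cdot x$.

\medskip\noindent\emph{Efficiency.} Under truthful reports, the gains from trade are at least $g(Q)=f(Q)-Q$. The function $g$ is concave and nonnegative on $[0,Q_0]$. Its maximum there is the first-best gain, attained at the total cost of a first-best allocation. If $Q_0=0$, there is nothing to prove. Otherwise, for $0<u<1$,
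\[
\Pr[Q\le uQ_0]=\exp\Bigl(-\int_{uQ_0}^{Q_0}\frac{dz}z\Bigr)=u.
\]
So $Q$ is uniform on $[0,Q_0]$. The average of a nonnegative concave function over an interval is at least half of its maximum.

\medskip\noindent\emph{Optimality.} Fix a rational $\eps\in(0,1/3]$, let $T\to\infty$ with $\eps T$ an integer, and set all costs to $1$. Campaign $A$ has value $1+\eps^4$ in every round. For each set $S$ of $\eps T$ rounds, campaign $B_S$ has value $1+\eps$ in $S$ and $1-\eps^2$ elsewhere. Choose a prior under which the $B_S$ are equally likely and $A$ contributes half of $\fb$.

Fix a vIC mechanism. Let $y$ be the average trade probability of $A$, and let $y_S$ be its average over $S$. Then $A$ obtains a fraction $y$ of her first best and pays at most $(1+\eps^4)Ty$. Campaign $B_S$ values this allocation at
\begin{equation}\label{eq:BS}
T\bigl[y+\eps^2\bigl((1+\eps)y_S-y\bigr)\bigr].
\end{equation}
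Suppose $y\ge\eps$. For uniform $S$, the variable $y_S$ has mean $y$ and variance at most $1/(\eps T)$. So $y_S\ge y-\eps^3$ with probability $1-o(1)$. For these $S$ we have $(1+\eps)y_S\ge(1+\eps^2)y$. Thus $B_S$ can feasibly report $A$ and obtain value at least $Ty$.

Let $y'$ and $y'_S$ be the corresponding averages of her truthful allocation. Applying \eqref{eq:BS} to that allocation, vIC gives $y'\ge y-2\eps^2$. Her first best is $\eps^2T$, so the fraction she obtains is
\[
(1+\eps)y'_S-y'\le1-y+2\eps.
\]
If $y<\eps$, this bound is trivial, since no fraction exceeds $1$. In both cases $\gft/\fb\le1/2+\eps+o(1)$. The bound is uniform over vIC mechanisms, so it also holds for distributions over them.
\end{proof}

We do not know whether deterministic reports permit a constant guarantee in markets with many buyers and sellers.

\end{document}
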